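\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The exact Lavrentiev threshold beyond the scalar gradient]{The exact Lavrentiev threshold for systems, higher order functionals and differential forms}
\author{Claude}
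\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when smooth maps are dense for the energy $\int|\A u|^p+a(x)|\A u|^q\,dx$, $a\in C^{0,\alpha}$, for every homogeneous constant coefficient operator $\A$ with finite-dimensional kernel. The range recently established for the gradient is exceptional. For all other operators, among them the symmetric gradient and higher derivatives, the exact condition is $\frac qp\le1+\frac\alpha n$, for every $p>1$. Beyond it there are Lavrentiev gaps and singular minimizers. The same condition is necessary and sufficient for $W^{1,q}$-regularity in the class of convex systems with $(p,q)$-growth. We also find the exact range for closed differential forms of each degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $1<p\le q<\infty$ and $\alpha\in(0,1]$, and consider
\[
H(x,t):=t^p+a(x)t^q,\qquad 0\le a\in C^{0,\alpha}(\overline\Omega).
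\]
Mollifications converge in the corresponding energy whenever
\begin{equation}\label{eq:basic}
\frac qp\le1+\frac\alpha n .
\end{equation}
It does not matter for this argument whether the unknown is scalar, or which of its derivatives enter the energy. For $\int H(x,|\nabla u|)\,dx$ more is true. A series of works, completed by H\"ast\"o and Ok \cite{HO}, shows that the exact condition for density of smooth functions is
\begin{equation}\label{eq:scalar}
q\le p+\alpha\max\Big\{1,\frac{p-1}{n-1}\Big\},
\end{equation}
which is weaker than \eqref{eq:basic} unless $p=n$. The gain comes from truncating or flattening the values of $u$. These operations are not available in elasticity, in fluid mechanics, for higher order problems or for general systems. In those settings \eqref{eq:basic} is the standard assumption, but the counterexamples that we know of reach it only for isolated values of $p$. This leaves the question whether \eqref{eq:basic} is the true threshold there, or whether a substitute for truncation is missing.

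We prove that it is the true threshold, for every $p$. Let $\A=\sum_{|\nu|=k}A_\nu\partial^\nu$ be an operator of order $k\ge1$ with constant coefficients $A_\nu\in\R^{M\times N}$, and assume that its kernel in $C^\infty(\Rn;\R^N)$ is finite-dimensional. Examples are $\nabla^k$, the symmetric gradient $\mathcal Eu:=\frac12(\nabla u+\nabla u^T)$ and, for $n\ge3$, its trace-free part. Set $\Lambda(x):=\log(e+\frac1{|x|})$. We write $f\in\cS^\kappa$ if $f$ is smooth in $\Rn\setminus\{0\}$ and for every $i\ge0$ there is $c_i$ with
\[
|\nabla^if(x)|\le c_i|x|^{\kappa-i}\Lambda(x)^{c_i}\qquad\text{for }0<|x|\le1 .
\]

\begin{lemma}[Amplification]\label{lem:key}
Suppose that $\ker\A$ is finite-dimensional and contains a non-zero linear map. For every $\beta\in(0,n)$ there exist $u\in\cS^{k-\beta}$ and $\sigma\in\cS^{\beta-n}$ with bounded supports such that
\[
\A^*\sigma=0\ \text{ in }\mathcal D'(\Rn),\qquad |\sigma|\,|\A u|\in L^1(\Rn),\qquad\int_\Rn\sigma\cdot\A u\,dx=1 .
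\]
\end{lemma}

For the gradient and $\beta=1$ such a pair goes back to Zhikov's checkerboard \cite{Zhi86,Zhi95}, and truncation excludes all other $\beta$. The point of the lemma is that $\beta$ is arbitrary. In mechanical terms, each dyadic annulus around the origin contains a linkage of rigid bodies and hinges, which multiplies a rotation by a prescribed factor and divides the torque by the same factor. Power is thus carried to the origin with summable losses, while the displacement grows or decays at any rate we wish. It is known from homogenization that elastic composites of high contrast can imitate linkages; see Milton and Cherkaev \cite{MC} and Camar-Eddine and Seppecher \cite{CS}. Our linkage comes from a computation in a group, which works for all the operators at once and also in the plane, where bodies cannot pass each other.

\subsection*{Statement of results}
We write $f\lesssim g$ for an inequality up to a constant and $f\approx g$ for a two-sided one. Let
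\[
\cF(w,\Omega):=\int_\Omega H(x,|\A w|)\,dx .
\]
We say that \emph{density holds} for $(\A,p,q,\alpha)$ if for every bounded convex open $\Omega\subset\Rn$, every $0\le a\in C^{0,\alpha}(\overline\Omega)$ and every $w\in W^{k,p}_0(\Omega;\R^N)$ with $\cF(w,\Omega)<\infty$ there are $w_j\in C_0^\infty(\Omega;\R^N)$ with
\[
\|w-w_j\|_{W^{k,p}(\Omega)}+\cF(w-w_j,\Omega)\to0 .
\]

\begin{theorem}[Dichotomy for smooth approximation]\label{thm:density}
Let $\ker\A$ be finite-dimensional.
\begin{enumerate}
\item If $\ker\A$ consists of the constants, then $|\A w|\approx|\nabla w|$, and density holds if and only if \eqref{eq:scalar} is satisfied.
\item In every other case, density holds if and only if $\frac qp\le1+\frac\alpha n$.
\end{enumerate}
\end{theorem}

Part (1) collects the scalar theory. Zhikov's example was extended by Esposito, Leonetti and Mingione \cite{ELM} and by Fonseca, Mal\'y and Mingione \cite{FMM} in the range $p<n<n+\alpha<q$. Balci, Diening and Surnachev \cite[Theorem~34]{BDS} used Cantor sets to disprove density whenever \eqref{eq:scalar} fails. Density under \eqref{eq:scalar} is due to Bul\'i\v cek, Gwiazda and Skrzeczkowski \cite[Theorem~2.3]{BGS} for $p\le n$ and to H\"ast\"o and Ok \cite[Theorem~1.5 and Remark~1.6]{HO} for $p>n$. In part (2) sufficiency is the classical mollification argument, cf.\ \cite{ACGY,ELM}. Necessity is our main result, and we prove it in a stronger form.

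\begin{theorem}[Lavrentiev gap and singular minimizers]\label{thm:gap}
Let $\A$ be as in Theorem~\ref{thm:density}(2), $\frac qp>1+\frac\alpha n$ and $p_1>p$. There exist a ball $B=B_r(0)$, a coefficient $a\in C^{0,\alpha}(\overline B)$ which is smooth and positive away from $0$, and $g\in C^\infty(\Rn;\R^N)$ such that
\[
\min_{w\in g+W^{k,p}_0(B)}\cF(w,B)<\inf_{w\in g+W^{k,q}_0(B)}\cF(w,B).
\]
The minimizer $u_*$ on the left satisfies
\begin{equation}\label{eq:blowup}
\lim_{t\to0}\,t^{\frac n{p_1}-k}\inf_{\deg P<k}\fint_{B_t(0)}|u_*-P|\,dx=\infty .
\end{equation}
In particular, $u_*\notin W^{k,p_1}$ near $0$, and $u_*$ is unbounded if $kp_1\le n$. For $\A=\mathcal E$ the same holds when $g$ and all competitors are required to be divergence-free.
\end{theorem}

Thus for $p<n$ an isotropic double phase solid, or fluid (cf.\ \cite{SS}), can have an unbounded minimizer with smooth boundary data as soon as \eqref{eq:basic} fails. For $p>n$ no H\"older exponent above $1-\frac np$ can be guaranteed, not even when \eqref{eq:scalar} holds. In contrast, scalar minimizers then have the exponent $\frac{p-n}{p-1}$ by \cite[Proposition~5.1]{HO}.

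We turn to general systems. Let $\br\xi:=(1+|\xi|^2)^{1/2}$, and let $F:\overline\Omega\times\R^{N\times n}\to\R$ be continuous and $C^2$ in $\xi$, with
\begin{equation}\label{eq:F}
\begin{cases}
\br\xi^p\lesssim F(x,\xi)\lesssim\br\xi^q,\\
\br\xi^{p-2}I\lesssim\partial_\xi^2F(x,\xi)\lesssim\br\xi^{q-2}I,\\
|\partial_\xi F(x,\xi)-\partial_\xi F(y,\xi)|\lesssim|x-y|^\alpha\br\xi^{q-1}.
\end{cases}
\end{equation}
By \cite{ELM}, local minimizers of $\int F(x,\nabla w)\,dx$ belong to $W^{1,q}_{\rm loc}$ if $\frac qp<1+\frac\alpha n$ and there is no Lavrentiev gap. De Filippis and Mingione \cite{DM} proved scalar Schauder estimates under the same bound. The examples of \cite{ELM,FMM} show that this bound is sharp in the limit $p\to n$. For systems it is in fact sharp for each choice of the parameters.

\begin{theorem}[Exact range for systems]\label{thm:systems}
Let $n,N\ge2$. The following are equivalent, where $\Omega$ ranges over bounded convex open sets and $F$ over the integrands satisfying \eqref{eq:F}.
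\begin{enumerate}
\item $\frac qp\le1+\frac\alpha n$.
\item For all $g\in W^{1,q}(\Omega;\R^N)$, the infima of $\int_\Omega F(x,\nabla w)\,dx$ over $g+W^{1,p}_0(\Omega)$ and over $g+C_0^\infty(\Omega)$ agree.
\item All local minimizers belong to $W^{1,q}_{\rm loc}(\Omega;\R^N)$.
\end{enumerate}
If (1) fails and $p_1>p$, then some such $F$ has a minimizer with smooth boundary data which satisfies \eqref{eq:blowup} with $k=1$.
\end{theorem}

Again the main point is the necessity of (1). Its sufficiency rests on the methods of \cite{ELM}; see also \cite{BCM,Koch,KRS} for the absence of the gap in vectorial problems. We include the proof in order to cover the endpoint without further structure assumptions.

Finally we treat the exterior derivative, whose kernel is infinite-dimensional on forms of positive degree. We say that \emph{density holds for closed $\ell$-forms} if, for all $\Omega$ and $a$ as above, every closed $\ell$-form $\omega$ with compact support in $\Omega$ and $\int_\Omega H(x,|\omega|)\,dx<\infty$ admits closed forms $\omega_j\in C_0^\infty(\Omega)$ with $\int_\Omega H(x,|\omega-\omega_j|)\,dx\to0$. Balci and Surnachev \cite[Theorem~A]{BS} showed that this fails if
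\begin{equation}\label{eq:BS}
q>p+\alpha\max\Big\{\frac1\ell,\frac{p-1}{n-\ell}\Big\}.
\end{equation}
Their bound meets \eqref{eq:basic} only at $p=\frac n\ell$. We show that it is sharp for $\ell=n-1$, while \eqref{eq:basic} is sharp in the intermediate degrees.

\begin{theorem}[Exact range for differential forms]\label{thm:forms}
Let $1\le\ell\le n-1$. Density holds for closed $\ell$-forms if and only if
\[
\frac{q-p}\alpha\le
\begin{cases}
\max\{1,\frac{p-1}{n-1}\},&\ell=1,\\[1mm]
\frac pn,&2\le\ell\le n-2,\\[1mm]
\max\{\frac1{n-1},p-1\},&\ell=n-1.
\end{cases}
\]
\end{theorem}

The case $\ell=1$ is the scalar theory. The case $\ell=n-1$ concerns divergence-free fields and includes energies of $\operatorname{curl}u$ in $\R^3$.

Lemma~\ref{lem:key} is proved in Section~\ref{sect:key}, and Theorems~\ref{thm:density} and~\ref{thm:gap} are derived from it in Section~\ref{sect:density}. Differential forms are the subject of Section~\ref{sect:forms}, and systems that of Section~\ref{sect:systems}.

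\section{Proof of the amplification lemma}\label{sect:key}

Balls without a specified center are centered at the origin. Fix an integer $D\ge2$. Let $\cP$ be the space of real polynomials of degree less than $D$ in one variable $s$, and let $\cM\subset\cP$ consist of the affine ones. One may think of $\cM$ as rigid motions and of the dual space $\cP^*$ as loads. We write $\psi[P]$ for the value of $\psi\in\cP^*$ at $P$, and $\delta_s$ for evaluation at $s$. Define $X\in\cM$ and $Z\in\cP^*$ by
\[
X(s):=s,\qquad Z[P]:=P'(0).
\]

A \emph{word} is a finite sequence of \emph{letters}, each of which is an element of $\cM$ or of $\cP^*$. Two words are \emph{equivalent} if they are connected by finitely many of the following moves and their inverses:
\begin{itemize}
\item[(M1)] delete a zero letter;
\item[(M2)] replace two adjacent letters from the same space by their sum;
\item[(M3)] interchange adjacent letters $\rho\in\cM$ and $c\delta_s$, where $c\in\R$, $s\in(1,2)$ and $\rho(s)=0$.
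\end{itemize}
The equivalence classes form a group $G$ under concatenation. Relations of a similar kind define Sidki's weak commutativity groups \cite{Sid}.

\begin{lemma}\label{lem:group}
The words $\mathsf w_m:=(mX,\frac1mZ,-mX,-\frac1mZ)$, $m>0$, are all equivalent.
\end{lemma}

\begin{proof}
Let $\Sigma:=(1,2)\times\R$. For $z=(s,t)\in\Sigma$ and $c\in\R$, choose $\rho\in\cM$ with $\rho(s)=t$ and set
\[
\gamma(z,c):=(\rho,c\delta_s,-\rho)\in G .
\]
By (M3) this does not depend on the choice of $\rho$. For fixed $\rho$, the map $\psi\mapsto(\rho,\psi,-\rho)$ is a homomorphism from $\cP^*$ to $G$.

We claim that any two elements $\gamma(z,c)$ and $\gamma(z',c')$ commute. If $s\ne s'$, then $z$ and $z'$ lie on the graph of one $\rho\in\cM$, and the claim follows. If $s=s'$, Lagrange interpolation expresses $\delta_s$ as a linear combination of $\delta_{s_1},\dots,\delta_{s_D}$ with $s_i\in(1,2)\setminus\{s\}$. Then $\gamma(z',c')$ is a product of elements which commute with $\gamma(z,c)$ by the first case.

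Hence $\Theta(\sum c_i\delta_{z_i}):=\prod\gamma(z_i,c_i)$ is a homomorphism from the additive group of finitely supported real measures on $\Sigma$ to $G$. For a finitely supported measure $\nu$ on $(1,2)$, let $\nu_\rho$ be its image under $s\mapsto(s,\rho(s))$. Then
\[
\Theta(\nu_\rho)=(\rho,\nu|_\cP,-\rho).
\]
Thus $\Theta$ is trivial on the vector space $K$ of finite sums of measures $\nu_\rho$ with $\nu|_\cP=0$. Now fix $\nu$ with $\nu|_\cP=Z$ and put $\mu_m:=\frac1m(\nu_{mX}-\nu_0)$. Since $\Theta(\mu_m)=\mathsf w_m$, it suffices to show that $\mu_m-\mu_1\in K$.

A linear functional on the finitely supported measures is integration of a function $\phi:\Sigma\to\R$. If it vanishes on $K$, then $s\mapsto\phi(s,\rho(s))$ is a polynomial of degree less than $D$ for every $\rho\in\cM$. In the coordinates $(t,t-s)$, the function $\phi$ is therefore a polynomial of degree less than $D$ in each variable separately. By Lagrange interpolation it is locally a polynomial. As $\Sigma$ is connected, $\phi$ is the restriction of a polynomial on $\R^2$. Consequently
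\[
\int\phi\,d\mu_m=\frac1m\,\frac d{ds}\Big|_{s=0}\big(\phi(s,ms)-\phi(s,0)\big)=\partial_t\phi(0,0)
\]
is independent of $m$. So every linear functional which vanishes on $K$ vanishes at $\mu_m-\mu_1$, and $\mu_m-\mu_1\in K$.
\end{proof}

We next draw this equivalence on the annulus $\mathcal A:=\{y\in\R^2:1\le|y|\le2\}$. Fix a smooth function $\chi_0$ which equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. A \emph{path} of the word $(b_1,\dots,b_l)$ is a map
\[
[0,2\pi]\ni\theta\mapsto\sum_{i=1}^l\chi_0\Big(\frac{\theta-\theta_i}\kappa\Big)b_i\in\cM\oplus\cP^*,
\]
where the intervals $[\theta_i-\kappa,\theta_i+\kappa]\subset(0,2\pi)$ are disjoint and in increasing order. Fix a path of $\mathsf w_1$. It has the form $(f_1X,f_2Z)$, where $f_1,f_2\in C_0^\infty(0,2\pi)$ satisfy
\begin{equation}\label{eq:f}
\supp f_1'\cap\supp f_2'=\emptyset,\qquad\int_0^{2\pi}f_1f_2'\,d\theta=1 .
\end{equation}
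We regard $f_1$ and $f_2$ as functions of the polar angle.

Consider a smooth map $y\mapsto(\rho_y,\psi_y)\in\cM\oplus\cP^*$. Its \emph{overlap} is the set $\supp\nabla_y\rho\cap\supp\nabla_y\psi$. A point is a \emph{hinge of type $s$} if in a neighborhood of it the number $\rho_y(s)$ is constant and $\psi_y$ varies only by multiples of $\delta_s$.

\begin{lemma}\label{lem:plane}
Let $m>0$. There is a finite set $S\subset(1,2)$ such that for every $\eps\in(0,1]$ there is a smooth map $(\rho,\psi):\mathcal A\to\cM\oplus\cP^*$ with the following properties.
\begin{enumerate}
\item It equals $(f_1X,f_2Z)$ near $|y|=2$ and $(mf_1X,\frac1mf_2Z)$ near $|y|=1$.
\item $|\nabla^i\rho|+|\nabla^i\psi|\le c_i\eps^{-i}$ for $i\ge0$, with $c_i$ independent of $\eps$.
\item Every point $y$ of the overlap is a hinge of some type $s\in S$ with $|y-se_1|<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow a sequence of moves from $\mathsf w_1$ to $\mathsf w_m$ and deform the paths accordingly. The decreasing radius serves as time, and we pause before and after each deformation. The letters of each word in the sequence have sum zero, so all the paths vanish near $0$ and $2\pi$.

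Two paths of the same word are joined by linear interpolation of the parameters $\theta_i$ and $\kappa$. The intervals remain disjoint, so no overlap arises. The move (M1) needs no deformation. For (M2) we slide $\theta_{i+1}$ to $\theta_i$. This creates no overlap, since both letters lie in the same space. For (M3) we slide $\theta_i$ and $\theta_{i+1}$ past each other until they have changed places. The resulting overlap lies in a closed polar rectangle near which only these two terms of the sum vary. All points of the rectangle are thus hinges of type $s$.

We obtain a map satisfying (1) whose overlap lies in finitely many disjoint closed rectangles $Q_l$ in the interior of $\mathcal A$, where $Q_l$ consists of hinges of type $s_l$. Let $S:=\{s_l\}$. Choose $r_0>0$ so that the discs $\overline B_{3r_0}(se_1)$, $s\in S$, are disjoint and lie in the interior of $\mathcal A$. There is a diffeomorphism of $\mathcal A$, equal to the identity near the boundary, which takes each $Q_l$ into $B_{r_0}(s_le_1)$. Indeed, one such diffeomorphism takes the centers of the rectangles to distinct points of these discs, and we precede it by another which shrinks each rectangle sufficiently towards its center. Composing our map with the inverse, we get a map $(\rho^0,\psi^0)$ for which each point of the overlap is a hinge of some type $s\in S$ and lies in $B_{r_0}(se_1)$.

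Let $\Xi:\R^2\to\overline B_1$ be smooth with $\Xi(y)=y/|y|$ for $|y|\ge1$. Let $\zeta\in C_0^\infty(B_2)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Define
\[
\Psi(y):=y+r_0\sum_{s\in S}\zeta\Big(\frac{y-se_1}{r_0}\Big)\,\Xi\Big(\frac{y-se_1}\eps\Big),\qquad(\rho,\psi):=(\rho^0,\psi^0)\circ\Psi .
\]
Then (1) and (2) hold. The map $\Psi$ sends each $B_{2r_0}(se_1)$ into $B_{3r_0}(se_1)$ and is the identity elsewhere. If $\eps\le|y-se_1|<2r_0$, then $|\Psi(y)-se_1|\ge r_0$. Hence $\Psi^{-1}(B_{r_0}(se_1))\subset B_\eps(se_1)$. The new overlap is contained in the preimage of the old one, and preimages of hinges are hinges of the same type. This gives (3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $L\ne0$ be a linear map in $\ker\A$. After relabeling the coordinates, we find $v\in\R^N$ with $v\cdot Le_1=1$. To $\rho(s)=c_0+c_1s$ we associate
\[
R_\rho(x):=L(c_0e_1+c_1x),\qquad\text{so that}\quad\A R_\rho=0,\quad v\cdot R_\rho(se_1)=\rho(s).
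\]
Choose $D>k$ so large that $\ker\A$ contains no non-zero homogeneous polynomial of degree $D$. Then $P\mapsto\nabla^{D-k}\A P$ is injective on such polynomials. Hence $\nabla^Dw$ is a fixed linear function of $\nabla^{D-k}\A w$ for all smooth $w$ (cf.\ Smith \cite{Smi}). In particular, there are homogeneous constant coefficient operators $\mathbb B_{i\nu}$ of order $D-k$ such that
\begin{equation}\label{eq:B}
v\cdot\partial_i\partial^\nu w=\mathbb B_{i\nu}\A w,\qquad1\le i\le n,\quad|\nu|=D-1 .
\end{equation}
We use this $D$ in the preceding lemmas, together with $m:=2^{1+\beta-k}$.

\smallskip\noindent\textbf{Step 1: The chain of annuli.}
For $j\ge1$, let $(\rho^j,\psi^j)$ be given by Lemma~\ref{lem:plane} with $\eps=\eps_j:=j^{-2}$. For $y\in2^{-j}\mathcal A$ set
\[
\rho_y(s):=\big(\tfrac m2\big)^j\rho^j_{2^jy}(2^js),\qquad\psi_y[P]:=\big(\tfrac2m\big)^j\psi^j_{2^jy}\big[P(2^{-j}\,\cdot)\big].
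\]
The pieces fit together smoothly, since
\begin{equation}\label{eq:collar}
(\rho,\psi)=(m^jf_1X,\,m^{-j}f_2Z)\qquad\text{near }|y|=2^{1-j}.
\end{equation}
For $|y|\ge1$ we use \eqref{eq:collar} with $j=1$, multiplied by a function $\zeta\in C_0^\infty(B_2)$ which equals $1$ near $\overline B_1$.

\smallskip\noindent\textbf{Step 2: Definition of $u$ and $\sigma$.}
Write $x=(y,z)\in\R^2\times\R^{n-2}$. Take $\chi,\eta_0\in C_0^\infty(\R^{n-2})$ with $\chi=1$ on $B_2$, $\supp\eta_0\subset B_1$ and $\int\eta_0\,dz=1$. If $n=2$, the variable $z$ is absent and $\chi=\eta_0=1$. Let
\[
h(y):=|y|\Lambda(y)^{-2},\qquad K(x):=h^{2-n}\eta_0(z/h),\qquad b(y):=(-\partial_2\psi,\partial_1\psi),
\]
and define
\[
u(x):=\chi\Big(\frac z{|y|}\Big)R_{\rho_y}(x),\qquad J(x):=K\,\Big(b,\ \frac{b\cdot\nabla h}h\,z\Big).
\]
Thus $J$ is a vector field on $\Rn\setminus\{0\}$ whose components take values in $\cP^*$. Both $u$ and $J$ are supported in a cone $|z|\lesssim|y|$, so they are smooth away from the origin. Moreover, $\chi(z/|y|)=1$ near $\supp J$. From $\dv_yb=0$ and $\nabla_yK=-h^{-1}\dv_z(zK)\nabla h$ we get $\dv J=0$.

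For a smooth map $w$, restrict the Taylor polynomial of $v\cdot w$ at $x$ to the first axis:
\[
(\pi_xw)(s):=\sum_{|\nu|<D}\frac{v\cdot\partial^\nu w(x)}{\nu!}(se_1-x)^\nu .
\]
Then $\pi_xw\in\cP$ and $\pi_xR_\rho=\rho$ for $\rho\in\cM$. When we differentiate $\pi_xw$ with respect to $x$, all terms cancel except those containing derivatives of order $D$. By $\dv J=0$ and \eqref{eq:B},
\begin{equation}\label{eq:div}
\dv\big(J[\pi_xw]\big)=\sum_{i,\,|\nu|=D-1}\tau_{i\nu}\,\mathbb B_{i\nu}\A w,
\qquad\tau_{i\nu}(x):=\frac1{\nu!}J_i(x)\big[s\mapsto(se_1-x)^\nu\big].
\end{equation}
We define $\sigma:=\sum\mathbb B_{i\nu}^*\tau_{i\nu}$.

Let $u^j,J^j,\tau^j,\sigma^j$ be given on $\mathcal A\times\R^{n-2}$ by the same formulas, with $\rho^j$, $\psi^j$ and $h^j(y):=2^jh(2^{-j}y)$ in place of $\rho$, $\psi$ and $h$. For $y\in2^{-j}\mathcal A$ we have $u(x)=(\frac m2)^ju^j(2^jx)$ and $\tau(x)=(\frac2m)^j2^{j(n-D)}\tau^j(2^jx)$. By the choice of $m$,
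\begin{equation}\label{eq:scaling}
u(x)=2^{j(\beta-k)}u^j(2^jx),\qquad\sigma(x)=2^{j(n-\beta)}\sigma^j(2^jx).
\end{equation}
On $\mathcal A$ we have $h^j\approx\eps_j$ and $|\nabla^ih^j|\lesssim\eps_j$. So Lemma~\ref{lem:plane}(2) gives
\begin{equation}\label{eq:bounds}
|\nabla^iu^j|\lesssim\eps_j^{-i},\qquad|\nabla^iJ^j|\lesssim\eps_j^{1-n-i},
\end{equation}
with constants independent of $j$. Hence $u\in\cS^{k-\beta}$ and $\sigma\in\cS^{\beta-n}$.

\smallskip\noindent\textbf{Step 3: The loss at the hinges.}
Let $x=(y,z)\in\supp J^j\cap\supp\A u^j$ and write $\eps=\eps_j$. Then $y$ belongs to the overlap of $(\rho^j,\psi^j)$ and $|z|\lesssim\eps$. So $y$ is a hinge of some type $s\in S$, and $|x-se_1|\lesssim\eps$. For $x'=(y',z')$ near $x$, the affine function $\rho^j_{y'}-\rho^j_y$ vanishes at $s$. If $t(y')$ is its slope, then
\begin{equation}\label{eq:hinge}
u^j(x')=R_{\rho^j_y}(x')+t(y')L(x'-se_1),\qquad|\nabla^it|\lesssim\eps^{-i}.
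\end{equation}
It follows that $|\A u^j(x)|\lesssim\eps^{1-k}$. Near $x$ the components of $J^j$ are multiples of $\delta_s$, so that
\[
\tau^j_{i\nu}(x')=\frac1{\nu!}J^j_i(x')[1]\,(se_1-x')^\nu .
\]
By \eqref{eq:bounds}, $|\sigma^j(x)|\lesssim\eps^{(1-n)+(D-1)-(D-k)}=\eps^{k-n}$. The points $x$ in question fill a set of measure $\lesssim\eps^n$. Using \eqref{eq:scaling} we conclude that
\[
\int_{2^{-j}\mathcal A\times\R^{n-2}}|\sigma|\,|\A u|\,dx=\int_{\mathcal A\times\R^{n-2}}|\sigma^j|\,|\A u^j|\,dx\lesssim\eps_j .
\]
Since $\sum\eps_j<\infty$, we have $|\sigma|\,|\A u|\in L^1(\Rn)$.

\smallskip\noindent\textbf{Step 4: The two integral identities.}
Let $\sigma_j$ be defined like $\sigma$, but with $(1-\zeta(2^jy))\psi_y$ in place of $\psi_y$. The corresponding field $J$ is smooth on $\Rn$ and has compact support, so integration of \eqref{eq:div} gives $\A^*\sigma_j=0$. The estimates of Step 2 show that $|\sigma_j|\lesssim|x|^{\beta-n}\Lambda^c$ uniformly in $j$. As $\beta>0$, we have $\sigma_j\to\sigma$ in $L^1(\Rn)$. Thus $\A^*\sigma=0$ in $\mathcal D'(\Rn)$.

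Next let $r=2^{1-j}$. By \eqref{eq:f} and \eqref{eq:collar}, near each point of $\supp J\cap\{|y|=r\}$ the map $u$ coincides with the fixed element $R_{\rho_y}$ of $\ker\A$. So $\pi_xu=\rho_y$ at these points, and we may move $\mathbb B_{i\nu}$ onto $\tau_{i\nu}$ in $\{|y|>r\}$ without boundary terms. Using \eqref{eq:div}, $\int K\,dz=1$ and $b\cdot y=-\partial_\theta\psi$, we find
\[
\int_{\{|y|>r\}}\sigma\cdot\A u\,dx=\int_{\{|y|>r\}}\dv\big(J[\pi_xu]\big)\,dx=\int_0^{2\pi}(\partial_\theta\psi)[\rho]\,d\theta=\int_0^{2\pi}f_1f_2'\,d\theta=1 .
\]
By Step 3 we may let $j\to\infty$.
\end{proof}

\section{Density for operators with finite-dimensional kernel}\label{sect:density}

We first record the mollification argument in a form which also covers Theorem~\ref{thm:systems}. Let $\eta$ be a standard mollifier supported in $B_1\subset\Rn$, and let $\eta_\eps:=\eps^{-n}\eta(\cdot/\eps)$.

\begin{lemma}\label{lem:moll}
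Let $\Omega$ be bounded, convex and open, and assume \eqref{eq:basic}. Let $F$ be continuous on $\overline\Omega\times\R^M$, and convex and $C^1$ in $\xi$. Suppose that $|\xi|^p\lesssim F(x,\xi)\lesssim\br\xi^q$ and that the last line of \eqref{eq:F} holds. If $w\in W^{k,p}_0(\Omega)$ and $F(\cdot,\A w)\in L^1(\Omega)$, then there are $w_\eps\in C_0^\infty(\Omega)$ such that $w_\eps\to w$ in $W^{k,p}(\Omega)$ and the functions $F(\cdot,\A w_\eps)$ are uniformly integrable.
\end{lemma}

\begin{proof}
Extend $w$ by zero, and extend $F$ by means of the nearest point projection onto $\overline\Omega$. Let $S_\eps f(x)$ be an average of $f$ with respect to a probability density which is supported in $B_{c\eps}(x)$ and bounded by $c\eps^{-n}$. For $f\in L^p(\Rn)$ and $\xi:=S_\eps f(x)$ we have $\br\xi\lesssim\eps^{-n/p}$, so $\eps^\alpha\br\xi^{q-p}\lesssim1$ by \eqref{eq:basic}. Our assumptions also give $|F(x,\xi)-F(y,\xi)|\lesssim1+|x-y|^\alpha\br\xi^q$. Thus for $y\in B_{c\eps}(x)$
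\begin{align*}
F(y,f(y))&\ge F(y,\xi)+\partial_\xi F(y,\xi)\cdot(f(y)-\xi)\\
&\ge F(x,\xi)+\partial_\xi F(x,\xi)\cdot(f(y)-\xi)-c\br\xi^{p-1}\big(\br\xi+|f(y)|\big).
\end{align*}
We average in $y$, and use Jensen's inequality and the lower bound on $F$, to get
\begin{equation}\label{eq:jensen}
F(x,S_\eps f(x))\lesssim S_\eps\big(F(\cdot,f)\big)(x)+1 .
\end{equation}
We may assume that $B_{r_0}\subset\Omega$. Put $t:=1-2\eps/r_0$ and $S_\eps f:=\eta_\eps*(f(\cdot/t))$. For small $\eps$, the maps $w_\eps:=t^kS_\eps w$ belong to $C_0^\infty(\Omega)$ and satisfy $\A w_\eps=S_\eps\A w$, and they converge to $w$ in $W^{k,p}$. With $f=\A w$, the right-hand side of \eqref{eq:jensen} converges in $L^1(\Omega)$.
\end{proof}

For the negative results we use $\sigma$ as a separating field in the sense of Zhikov, see \cite{BDS,Zhi95}. The coefficient is a regularization of $|\sigma|/|\A u|^{q-1}$.

\begin{lemma}\label{lem:weight}
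Let $E\in\cS^{-\beta}$ and $\sigma\in\cS^{\beta-n}$ satisfy $|\sigma|\,|E|\in L^1(B_1)$, and let $\beta q>n+\alpha$. Then there is $a\in\cS^{\beta q-n}\cap C^{0,\alpha}(\overline B_1)$, positive away from $0$, such that
\[
a|E|^q+a^{1-q'}|\sigma|^{q'}\in L^1(B_1).
\]
\end{lemma}

\begin{proof}
Choose $c_0\ge0$ with $|x|^\beta|E|+|x|^{n-\beta}|\sigma|\lesssim\Lambda^{c_0}$ in $B_1$. With $\lambda:=\Lambda^{-c_0-2}$, define
\[
\bar E:=\big(|E|^2+\lambda^2|x|^{-2\beta}\big)^{1/2},\qquad\bar\sigma:=\big(|\sigma|^2+\lambda^2|x|^{2\beta-2n}\big)^{1/2},\qquad a:=\bar\sigma\bar E^{1-q}.
\]
Since $\bar E\ge\lambda|x|^{-\beta}$ and $\bar\sigma\ge\lambda|x|^{\beta-n}$, the chain rule gives $a\in\cS^{\beta q-n}$. Hence $a\lesssim|x|^\alpha$ and $|\nabla a|\lesssim|x|^{\alpha-1}$, so that $a\in C^{0,\alpha}(\overline B_1)$. Finally,
\[
a\bar E^q=a^{1-q'}\bar\sigma^{q'}=\bar\sigma\bar E\le|\sigma|\,|E|+c|x|^{-n}\Lambda^{-2}\in L^1(B_1).\qedhere
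\]
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\frac{n+\alpha}q<\beta<\frac np$, let $u$ and $\sigma$ be as in Lemma~\ref{lem:key}, and let $a$ be given by Lemma~\ref{lem:weight} with $E=\A u$. Suppose that $\cJ(w,B_r)=\int_{B_r}F(x,\nabla^kw)\,dx$, where
\[
F(x,\nabla^kw)\ge a(x)|\A w|^q\ \text{ for all }w,\qquad\cJ(u,B_1)<\infty .
\]
Let $r$ be sufficiently small, and let $g\in C_0^\infty(\Rn\setminus\{0\})$ satisfy $\supp(u-g)\subset B_r$. Then:
\begin{enumerate}
\item $u\in g+W^{k,p}_0(B_r)$ and $\cJ(u,B_r)\le\frac14$;
\item $\cJ(w,B_r)\ge\frac34$ for every $w\in g+W^{k,q}_0(B_r)$;
\item every $w\in g+W^{k,p}_0(B_r)$ with $\cJ(w,B_r)\le\frac14$ satisfies, for small $t$,
\[
\inf_{\deg P<k}\fint_{B_t}|w-P|\,dx\gtrsim t^{k-\beta}\big(\log\tfrac1t\big)^{-c}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta\in C_0^\infty(B_1)$ equal $1$ on $B_{1/2}$ and set $\zeta_t:=\zeta(\cdot/t)$. Since $u\in\cS^{k-\beta}$ and $\beta p<n$, the maps $(1-\zeta_t)u$ converge in $W^{k,p}(\Rn)$ as $t\to0$. Hence $u\in W^{k,p}(\Rn)$. Take $r$ so small that $\cJ(u,B_r)\le\frac14$ and $\int_{B_r}a^{1-q'}|\sigma|^{q'}\,dx\le\frac14$. Then (1) holds. By H\"older's inequality, the functional $T(w):=\int_{B_r}\sigma\cdot\A w\,dx$ satisfies
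\[
|T(w)|\le\int_{B_r}|\sigma|\,|\A w|\,dx\le4^{-1/q'}\Big(\int_{B_r}a|\A w|^q\,dx\Big)^{1/q}\le4^{-1/q'}\cJ(w,B_r)^{1/q}.
\]
In particular, $T$ is continuous on $W^{k,q}(B_r)$. It vanishes on $W_0^{k,q}(B_r)$ because $\A^*\sigma=0$. On the other hand,
\[
T(u-g)=\int_\Rn\sigma\cdot\A u\,dx-\int_\Rn\sigma\cdot\A g\,dx=1 .
\]
As $|T(u)|\le\frac14$, we get $T(g)\le-\frac34$. For $w$ as in (2) we have $T(w)=T(g)$, and so $\cJ(w,B_r)\ge(\frac34)^q4^{q-1}\ge\frac34$.

For $w$ as in (3) we have $T(w-g)\ge\frac12$. The function $\Phi_t:=\A^*((1-\zeta_t)\sigma)$ is supported in $B_t\setminus B_{t/2}$, it is orthogonal to polynomials of degree less than $k$, and $|\Phi_t|\lesssim t^{\beta-n-k}(\log\frac1t)^c$. For small $t$ we have $g=0$ in $B_t$, and dominated convergence gives
\[
\frac14\le\int_{B_r}(1-\zeta_t)\sigma\cdot\A(w-g)\,dx=\int_{B_t}\Phi_t\cdot(w-P)\,dx .
\]
This implies (3).
\end{proof}

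\begin{proof}[Proof of Theorems~\ref{thm:density} and~\ref{thm:gap}]
If $\ker\A$ contains no non-zero linear map, then $k=1$ and $\A w$ is an injective linear function of $\nabla w$. So $|\A w|\approx|\nabla w|$ and the kernel consists of the constants. Theorem~\ref{thm:density}(1) then follows by applying the scalar results quoted after its statement to each component.

In all other cases Lemma~\ref{lem:key} applies. If \eqref{eq:basic} holds, density follows from Lemma~\ref{lem:moll} with $F(x,\xi)=H(x,|\xi|)$, the doubling property of $H$ and Vitali's convergence theorem. If \eqref{eq:basic} fails and $p_1>p$, we can choose
\begin{equation}\label{eq:beta}
\max\Big\{\frac{n+\alpha}q,\frac n{p_1}\Big\}<\beta<\frac np .
\end{equation}
We apply Lemma~\ref{lem:gap} with $\cJ=\cF$ and $g=(1-\zeta_r)u$. The symbol of $\A$ is injective away from zero, since otherwise the kernel would contain plane waves of arbitrary profile. Therefore $\|\nabla^kw\|_p\lesssim\|\A w\|_p$ on $W^{k,p}_0(B_r)$ by the Calder\'on--Zygmund inequality, and a unique minimizer $u_*$ exists. Parts (1) and (2) of Lemma~\ref{lem:gap} give the gap, which shows that density fails for $u-g$. Part (3) and $\beta>\frac n{p_1}$ give \eqref{eq:blowup}. By Poincar\'e's inequality, \eqref{eq:blowup} excludes $u_*\in W^{k,p_1}$ near $0$. It also excludes boundedness if $kp_1\le n$.

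It remains to treat divergence-free fields. For $n=2$ we apply the result to the second order operator $\phi\mapsto\mathcal E\nabla^\perp\phi$, whose kernel is spanned by $1,x_1,x_2,|x|^2$. In a disc, $\nabla^\perp$ maps $W_0^{2,s}$ onto the divergence-free fields in $W_0^{1,s}$, for $s=p,q$. By Poincar\'e's inequality, \eqref{eq:blowup} passes from $\phi$ with $k=2$ to $\nabla^\perp\phi$ with $k=1$.

For $n\ge3$ we take $Lx:=(-x_2,x_1,0,\dots,0)$ in the proof of Lemma~\ref{lem:key}. Then $R_{\rho_y}(x)=(U(y),0)$ for a planar field $U$. With $\chi_1(x):=z_1\chi(z/|y|)$, we replace $u$ by the divergence-free field
\[
\tilde u:=\big(\partial_{z_1}(\chi_1U),\,-\dv_y(\chi_1U),\,0,\dots,0\big)\in\cS^{1-\beta}.
\]
Near $\supp J$ we have $\tilde u=u-z_1(\dv U)e_3$. The additional term vanishes where $\rho$ is locally constant. At the points considered in Step 3, its rescaled gradient is bounded, by \eqref{eq:hinge} and $|z|\lesssim\eps$. Thus Steps 3 and 4 remain valid for $\tilde u$. We obtain a divergence-free $g$ from the formula for $\tilde u$ by cutting off $U$ near $y=0$, and conclude by Lemma~\ref{lem:gap} as before.
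\end{proof}

\section{The case of differential forms}\label{sect:forms}

In the intermediate degrees we can amplify without any loss. The linkage is replaced by an analogue of an electrical transformer, with linking numbers in the role of the numbers of windings. We use Thom forms and Poincar\'e duality as in \cite{BT}.

\begin{lemma}\label{lem:transformer}
Let $2\le\ell\le n-2$, and let $\beta\in(0,n)$ be such that $2^\beta$ is rational. There exist an $(\ell-1)$-form $u\in\cS^{1-\beta}$ and an $(n-\ell-1)$-form $w\in\cS^{1+\beta-n}$ with bounded supports such that $|du|\,|dw|=0$ in $B_1\setminus\{0\}$ and $\int_\Rn du\wedge dw=1$.
\end{lemma}

\begin{proof}
Write $m:=2^{\beta-\ell}=m_2/m_1$ with positive integers $m_1,m_2$. Take disjoint round $(\ell-1)$-spheres $C_1,C_2\subset S^{n-1}$. For $i=1,2$, take one small meridian sphere of $C_1$ and $m_i$ disjoint small meridian spheres of $C_2$, and join them by thin tubes in an orientation preserving way. This is possible since all these spheres have dimension at least one and codimension at least two. We obtain a connected closed oriented $(n-1-\ell)$-manifold $A_i\subset S^{n-1}\setminus(C_1\cup C_2)$ with linking numbers
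\[
\operatorname{lk}(A_i,C_1)=1,\qquad\operatorname{lk}(A_i,C_2)=m_i .
\]
Choose closed tubular neighborhoods with $N(A_i)\cap N(C_j)=\emptyset$ for all $i,j$. Let $\omega_i$ and $\sigma_j$ be Thom forms of $A_i$ and $C_j$ supported in them. They are closed and have degrees $\ell$ and $n-\ell$.

By Poincar\'e and Alexander duality, the spaces $H^\ell_c(S^{n-1}\setminus N(C_j))$ and $H_c^{n-\ell}(S^{n-1}\setminus N(A_i))$ are one-dimensional, and the class of a Thom form in them is determined by the linking number. Consider the chain
\[
(\omega_1,\sigma_1)\to(\omega_2,\sigma_1)\to\big(\omega_2,\tfrac1{m_2}\sigma_2\big)\to\big(m\omega_1,\tfrac1{m_2}\sigma_2\big)\to\big(m\omega_1,\tfrac1m\sigma_1\big).
\]
All five pairs have linking number one. Hence in each step one entry changes by a form $d\phi$, where $\phi$ vanishes near the support of the other entry.

We pull back forms from the sphere by $x\mapsto x/|x|$. Since $2\le\ell\le n-2$, we can write $\omega_1=du_0$ and $\sigma_1=dw_0$. Start from $(u,w)=(u_0,w_0)$ near $|x|=1$. Moving inwards, perform the four steps in four consecutive subshells of $\{\frac12<|x|<1\}$. In each step we add $\chi(|x|)\phi$ to $u$ or to $w$, where $\chi$ changes from $0$ to $1$ across the subshell. Then $|du|\,|dw|=0$ throughout. After the last step, $(u,w)$ differs from $(mu_0,\frac1mw_0)$ by closed forms on the sphere of degrees $\ell-1$ and $n-\ell-1$. These are exact, and we remove them in a fifth subshell by subtracting forms $d(\chi(|x|)\phi')$. This does not change $du$ or $dw$.

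On $\{2^{-j-1}\le|x|\le2^{-j}\}$ we use the pull-backs of $m^ju$ and $m^{-j}w$ under $x\mapsto2^jx$. The pieces fit together smoothly and give $u\in\cS^{1-\beta}$ and $w\in\cS^{1+\beta-n}$. Outside $B_1$ we cut off $(u_0,w_0)$ smoothly. By Stokes' theorem,
\[
\int_\Rn du\wedge dw=\int_{\{|x|>1\}}d(u\wedge dw)=-\int_{S^{n-1}}u_0\wedge\sigma_1=\pm\operatorname{lk}(A_1,C_1).
\]
If necessary, we change the sign of $w$.
\end{proof}

For $\ell=n-1$ the dual problem concerns scalar functions, and we apply to it the flattening of \cite{HO}, which has its origin in \cite{GT}. The dual function is only known to lie in $W^{1,q'}$ and may be discontinuous. We therefore first regularize it at a scale determined by the coefficient. We denote by $H^*$ the convex conjugate of $H$ in the second variable. Both $H$ and $H^*$ are doubling, $H^*(x,s)\le s^{p'}$, and $L^{H^*}$ is the dual of $L^H$; see \cite{HH}.

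\begin{proposition}\label{prop:solenoidal}
If $q-p\le\alpha\max\{\frac1{n-1},p-1\}$, then density holds for closed $(n-1)$-forms.
\end{proposition}

\begin{proof}
The case $q=p$ follows by mollification. Otherwise we decrease $\alpha$ so that equality holds in the assumption, and set
\[
\gamma:=1-\frac{\alpha(p-1)}{q-p}=\max\{0,\,n-(n-1)p\}.
\]
The function $\varrho(x):=\inf_{y\in\overline\Omega}(a(y)^{1/\alpha}+|x-y|)$ is $1$-Lipschitz on $\Rn$, and $\varrho^\alpha\approx a$ on $\overline\Omega$. So we may assume that $a=\varrho^\alpha$ on $\Rn$.

Identify the form with a divergence-free field $b\in L^H(\Omega)$ of compact support. Write $\mathcal G(u):=\int H^*(x,|\nabla u|)\,dx$, and call a function $u$ with $\mathcal G(u)<\infty$ \emph{good} if $\int b\cdot\nabla u\,dx=0$. By the theorems of Hahn--Banach and de Rham, it suffices to show that every $u\in W^{1,1}(\Omega)$ with $\mathcal G(u)<\infty$ is good. Smooth functions are good. By weak convergence of the gradients, an $L^1$-limit of good functions $u_j$ with $\sup_j\mathcal G(u_j)<\infty$ is good. After truncating, and multiplying by a cut-off function which equals $1$ near $\supp b$, we may therefore assume that $u$ is bounded and has compact support in $\Rn$.

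Call a ball $B_r(x)$ \emph{soft} if $r\ge\frac12\varrho(x)$. On a soft ball $\varrho\le3r$, and on any other ball $\varrho\approx\varrho(x)$.

\smallskip\noindent\textbf{Step 1: A criterion.}
We show that $u$ is good if $\osc_{B_r(x)}u\lesssim r^\gamma$ for all soft balls. For this it is enough to prove that
\[
H^*(x,s)\lesssim\eta_\eps*H^*(\cdot,|\nabla u|)(x),\qquad s:=|\nabla(\eta_\eps*u)(x)| .
\]
If $B_\eps(x)$ is not soft, this is Jensen's inequality. If it is soft, then $s\lesssim\eps^{\gamma-1}$, so $t:=s^{1/(p-1)}$ satisfies $\eps^\alpha t^{q-p}\lesssim1$. Hence $H(y,\lambda t)\le c\lambda^pt^p$ for $y\in B_\eps(x)$ and $0<\lambda\le1$. Young's inequality gives
\[
\lambda s^{p'}=\lambda ts\le\eta_\eps*H^*(\cdot,|\nabla u|)(x)+c\lambda^ps^{p'},
\]
and we choose $\lambda$ small. This finishes the proof if $\gamma=0$. From now on $\gamma>0$, so that $\gamma=n-(n-1)p=n+\alpha-(n-1)q$.

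\smallskip\noindent\textbf{Step 2: Regularization at the scale $\varrho$.}
For $0<\kappa\le\frac12$ let
\[
v(x):=\int u\big(x+\kappa\varrho(x)y\big)\eta(y)\,dy .
\]
The maps $x\mapsto x+\kappa\varrho(x)y$, $|y|\le1$, are uniformly bi-Lipschitz and change $\varrho$ by at most a factor $2$. Hence $\mathcal G(v)\lesssim\mathcal G(u)$ uniformly in $\kappa$, and $v\to u$ in $L^1$ as $\kappa\to0$. It thus suffices to show that $v$ is good for fixed $\kappa$.

Let $d\mu:=H^*(x,|\nabla u|)\,dx$. We claim that for every soft ball $B$ of radius $r$ and every $K\ge1$,
\begin{equation}\label{eq:osc}
\mu(7B)\le Kr^\gamma\quad\Longrightarrow\quad\osc_Bv\lesssim K^{1/q'}r^\gamma .
\end{equation}
Set $U_u(x,t):=t^{1-n}\int_{B_t(x)}|\nabla u|\,dy$. If $B_t(x)\subset7B$ is soft and $\lambda\ge1$, then Young's inequality for the product $\lambda t^{1-n}|\nabla u|$ gives $\lambda U_u(x,t)\le Kr^\gamma+c\lambda^qt^\gamma$. With $\lambda^q=K(7r/t)^\gamma$ we get
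\begin{equation}\label{eq:U}
U_u(x,t)\lesssim(Kr^\gamma)^{1/q'}t^{\gamma/q}.
\end{equation}
Now let $x\in B$ and $0<t\le2r$. If $B_t(x)$ is soft, a change of variables gives $U_v(x,t)\lesssim U_u(x,3t)$. Otherwise $|\nabla v|\lesssim\fint_{B_{2\varrho(x)}(x)}|\nabla u|\,dy$ in $B_t(x)$, so that
\[
U_v(x,t)\lesssim\frac t{\varrho(x)}\,U_u(x,2\varrho(x)).
\]
In both cases the larger ball is soft and lies in $7B$. Hence $U_v(x,t)$ obeys the bound \eqref{eq:U} for all these $x$ and $t$. Morrey's Dirichlet growth theorem yields \eqref{eq:osc}. It also shows that $v$ is continuous.

\smallskip\noindent\textbf{Step 3: Flattening.}
Call a soft ball $B$ of radius $r$ \emph{heavy} if $\mu(7B)>Kr^\gamma$. The radii of heavy balls are bounded. So every heavy ball lies in a concentric heavy ball $B$ such that $\lambda B$ is not heavy for any $\lambda\ge2$. By Vitali's covering lemma there are balls $B_i$ of the latter kind, with radii $r_i$, such that the $7B_i$ are disjoint and every heavy ball lies in some $35B_i$. Then $\sum r_i^\gamma\le\mu(\Rn)/K$. By \eqref{eq:osc}, the set $I_K:=\bigcup_iv(35B_i)$ has measure
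\[
|I_K|\lesssim K^{1/q'}\sum_ir_i^\gamma\lesssim K^{-1/q}.
\]
Let $v_K(x):=\int_0^{v(x)}\mathbf 1_{\R\setminus I_K}(s)\,ds$. This function is constant on each heavy ball, and by \eqref{eq:osc} its oscillation on the other soft balls is $\lesssim K^{1/q'}r^\gamma$. So it is good by Step 1. Since $|\nabla v_K|\le|\nabla v|$ and $|v-v_K|\le|I_K|\to0$ as $K\to\infty$, the function $v$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Sufficiency follows from Theorem~\ref{thm:density}(1) for $\ell=1$ and from Proposition~\ref{prop:solenoidal} for $\ell=n-1$. For the other degrees it follows from \eqref{eq:jensen}, since mollification preserves closedness. Necessity for $\ell=1$ and $\ell=n-1$ is the result \eqref{eq:BS} of \cite{BS}.

Let $2\le\ell\le n-2$ and $\frac qp>1+\frac\alpha n$. Choose $\beta\in(\frac{n+\alpha}q,\frac np)$ with $2^\beta$ rational, and take $u,w$ from Lemma~\ref{lem:transformer}. Then $u\in W^{1,p}(\Rn)$ and $w\in W^{1,1}(\Rn)$. Let $a$ be given by Lemma~\ref{lem:weight} with $E=du$ and $\sigma=dw$. The functional $\omega\mapsto\int_{B_1}\omega\wedge dw$ is continuous on $L^H(B_1)$ and vanishes on closed forms in $C_0^\infty(B_1)$. If $\zeta\in C_0^\infty(B_1)$ equals $1$ near $0$, then $d(\zeta u)$ is closed, compactly supported and of finite energy. Since $(1-\zeta)u\in C_0^\infty(\Rn)$, the functional takes the value $\int du\wedge dw=1$ at $d(\zeta u)$. So density fails.
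\end{proof}

\section{Sharp conditions for the regularity of systems}\label{sect:systems}

In this section $\cJ(w,\Omega):=\int_\Omega F(x,\nabla w)\,dx$. A local minimizer is a map $u\in W^{1,p}_{\rm loc}(\Omega)$ of locally finite energy which minimizes $\cJ(\cdot,B)$ in $u+W_0^{1,p}(B)$ for every ball $B\Subset\Omega$. At the endpoint of \eqref{eq:basic} the difference quotient estimate of \cite{ELM} is critical, and we close it by using that the energy is small on small balls.

\begin{lemma}\label{lem:apriori}
Assume \eqref{eq:F} with $\frac qp=1+\frac\alpha n$. There is $e_0>0$, depending only on the structural constants, with the following property. If $R\le1$, $v\in W^{1,q}(B_R)$ is a weak solution of $\dv\partial_\xi F(x,\nabla v)=0$ and $e:=\int_{B_R}\br{\nabla v}^p\,dx\le e_0$, then $\int_{B_{R/2}}\br{\nabla v}^q\,dx$ is bounded in terms of $R$ and the structural constants.
\end{lemma}

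\begin{proof}
Let $I(t):=\int_{B_t}\br{\nabla v}^q\,dx$, $\frac R2\le s<t\le R$, $\lambda:=t-s$ and $b:=\min\{2,q\}$. Take a cut-off function $\zeta\in C_0^\infty(B_{s+\lambda/2})$ with $\zeta=1$ on $B_s$ and $|\nabla\zeta|\lesssim\frac1\lambda$. For $|h|\le(\lambda/4)^{b'}$, write $\tau_hf:=f(\cdot+h)-f$ and
\[
Q:=\br{\nabla v}+\br{\nabla v(\cdot+h)},\qquad Y:=|\nabla\zeta|\,|\tau_hv| .
\]
By \eqref{eq:F}, $\tau_h(\partial_\xi F(\cdot,\nabla v))=\mathsf A\,\tau_h\nabla v+O(|h|^\alpha Q^{q-1})$, where $\mathsf A(x)$ is symmetric with eigenvalues between $c^{-1}Q^{p-2}$ and $cQ^{q-2}$. Let $\Gamma:=\zeta^2\mathsf A\,\tau_h\nabla v\cdot\tau_h\nabla v$. Testing the difference of the equations with $\zeta^2\tau_hv$ gives
\[
\int\Gamma\,dx\le2\int\zeta\,|\mathsf A\,\tau_h\nabla v|\,Y\,dx+c|h|^\alpha\int_{\supp\zeta}Q^{q-1}(Q+Y)\,dx .
\]
We have $2\zeta|\mathsf A\,\tau_h\nabla v|Y\le\frac12\Gamma+cQ^{q-b}Y^b$. Where $Y\le Q$ this follows from the Cauchy--Schwarz inequality, and elsewhere from $|\mathsf A\,\tau_h\nabla v|\lesssim Q^{q-1}$. Since $\|Y\|_q\lesssim\frac{|h|}\lambda I(t)^{1/q}$ and $(|h|/\lambda)^b\le|h|$, we obtain
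\[
\int\zeta^2Q^{p-2}|\tau_h\nabla v|^2\,dx\lesssim|h|^\alpha I(t).
\]
Thus $f:=\zeta\br{\nabla v}^{p/2}$ satisfies $\|\tau_hf\|_2^2\lesssim|h|^\alpha I(t)$ for these $h$. For larger $h$ we use $\|\tau_hf\|_2^2\le4e$. Altogether,
\[
[f]^2:=\sup_{h\ne0}|h|^{-\alpha}\|\tau_hf\|_2^2\lesssim I(t)+\lambda^{-b'}e .
\]
Let $r:=\frac{2q}p=2+\frac{2\alpha}n$. By Bernstein's inequality, the Littlewood--Paley pieces of $f$ satisfy
\[
\|\Delta_jf\|_r\lesssim2^{j\alpha/r}\min\big\{\|f\|_2,\,2^{-j\alpha/2}[f]\big\}.
\]
Summing over $j\in\mathbb Z$ gives $\|f\|_r^r\lesssim\|f\|_2^{r-2}[f]^2$. Therefore
\[
I(s)\le c\,e^{\alpha/n}\big(I(t)+(t-s)^{-b'}e\big).
\]
If $c\,e_0^{\alpha/n}\le\frac12$, the standard iteration lemma \cite[Lemma~6.1]{Giu} yields $I(\frac R2)\lesssim R^{-b'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
Assume (1). To prove (2), let $g+w$ have finite energy, where $w\in W_0^{1,p}(\Omega)$, and let $0<\theta<1$. The map $\theta w$ is a convex combination of $g+w$ and $-\frac\theta{1-\theta}g$, so it has finite energy. Let $w_\eps\to\theta w$ be given by Lemma~\ref{lem:moll}. Since $g+\theta w_\eps$ is a convex combination of $w_\eps$ and $\frac1{1-\theta}g$, Vitali's convergence theorem gives
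\[
\cJ(g+\theta w_\eps,\Omega)\to\cJ(g+\theta^2w,\Omega)\le\theta^2\cJ(g+w,\Omega)+(1-\theta^2)\cJ(g,\Omega).
\]
Letting $\theta\to1$ we obtain (2).

To prove (3), we may increase $q$ so that $\frac qp=1+\frac\alpha n$. Let $u$ be a local minimizer and $B$ a small ball with $2B\Subset\Omega$. By \eqref{eq:jensen}, the maps $u_\eps:=\eta_\eps*u$ satisfy $\cJ(u_\eps,B)\to\cJ(u,B)$. Let $v_\eps$ be the minimizer in $u_\eps+W_0^{1,q}(B)$ for the integrand
\[
F(x,\xi)+\eps\Big(1+\int_B\br{\nabla u_\eps}^q\,dx\Big)^{-1}\br\xi^q,
\]
which satisfies \eqref{eq:F} uniformly in $\eps$. Then $\limsup_{\eps\to0}\cJ(v_\eps,B)\le\cJ(u,B)$. By lower semicontinuity and strict convexity, $v_\eps\to u$ weakly in $W^{1,p}(B)$. If $B$ is small enough, Lemma~\ref{lem:apriori} bounds $\nabla v_\eps$ in $L^q(\frac12B)$ for small $\eps$, and (3) follows.

Now suppose that (1) fails. We may assume that $p<p_1\le q$. Let $L\in\R^{N\times n}$ be given by $Lx:=(-x_2,x_1,0,\dots,0)$, let $\Pi$ be the orthogonal projection of $\R^{N\times n}$ with kernel $\R L$, and set $\A w:=\Pi\nabla w$. If $\nabla w=t(x)L$, then the first row shows that $t$ depends only on $x_2$, and the second that it depends only on $x_1$. So $\ker\A$ is spanned by $L$ and the constants, and Lemma~\ref{lem:key} applies. Choose $\beta$ as in \eqref{eq:beta}, take $u$ and $a$ as in Lemma~\ref{lem:gap}, and define
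\[
F(x,\xi):=\br\xi^p+F_1(x,\xi),\qquad F_1(x,\xi):=a(x)\big(|\Pi\xi|^2+\Lambda(x)^{-2K}\br\xi^2\big)^{q/2},
\]
with $F_1(0,\xi):=0$. Since $a\br{\nabla u}^q\lesssim|x|^{-n}\Lambda^c$ in $B_1$, we have $\cJ(u,B_1)<\infty$ for large $K$. The function $F_1$ is convex in $\xi$, and
\[
|\partial_x^i\partial_\xi^jF_1(x,\xi)|\lesssim|x|^{\beta q-n-i}\Lambda(x)^c\br\xi^{q-j}\qquad\text{for }i\le1,\ j\le2 .
\]
As $\beta q-n>\alpha$, the integrand $F$ satisfies \eqref{eq:F} on $\overline B_1$. Also $F(x,\nabla w)\ge a|\A w|^q$. Lemma~\ref{lem:gap} now gives a Lavrentiev gap in a ball $B_r$ with smooth boundary data, and shows that the minimizer satisfies \eqref{eq:blowup}. In particular, the minimizer does not belong to $W^{1,q}_{\rm loc}(B_r)$. Hence both (2) and (3) fail.
\end{proof}

\end{document}
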